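\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\FQ}{\mathcal{F}^{\mathbb{Q}}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\lk}{\operatorname{lk}}

\title[Polynomial splittings for genus one knots]{Polynomial splittings of the rational solvable filtration for genus one knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

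\begin{document}

\begin{abstract}
We prove that if a genus one knot is concordant to a knot with coprime Alexander polynomial, then both knots lie in every term of the rational solvable filtration. We also prove that a connected sum of algebraically slice genus one knots is rationally $(n.5)$--solvable, $n\ge1$, only when its summands vanish individually or cancel in pairs. As an application, we determine the subgroup generated by these knots modulo each of these terms.
\end{abstract}

\maketitle

\section{Introduction}

A knot in $S^3$ is \emph{slice} if it bounds a locally flat disk in $B^4$. Knots modulo slice knots form the \emph{knot concordance group} $\cC$ under connected sum. Levine \cite{lev} mapped $\cC$ onto the algebraic concordance group, and Casson and Gordon \cite{cg86} showed that the kernel, the group of \emph{algebraically slice} knots, is nonzero. Cochran, Orr and Teichner \cite{cot03} placed both results in a filtration $\{\cF_h\}$ of $\cC$ by \emph{$(h)$--solvable} knots. They also introduced a rational version, and their von Neumann $\rho$--invariants obstruct membership in it. We write $\FQ_{n.5}\supset\cF_{n.5}$ for the rational terms (Definition~\ref{def:sol}) and $\FQ_\infty$ for their intersection.

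Levine's invariants split along coprime Alexander polynomials. It is conjectured that sliceness does too: if $K\# J$ is slice and $\Delta_K$, $\Delta_J$ are coprime, then $K$ and $J$ are slice \cite{kkk}. See \cite{chl11,cha} for the wider problem of primary decomposition. S.-G.~Kim \cite{kim} proved a splitting theorem for Casson--Gordon invariants, and S.-G.~Kim and T.~Kim proved one for metabelian $\rho$--invariants \cite{kk08} and, under an extra hypothesis, for higher ones \cite{kk14}. M.~H.~Kim, S.-G.~Kim and T.~Kim \cite{kkk} showed that if $K$ is $(n)$--solvable and $K\#J$ is $(n.5)$--solvable, then the $\rho$--invariants of order $n$ vanish for $K$. These theorems show that invariants vanish. They do not produce a solution for a summand, so they cannot be iterated to climb the filtration.

In this paper we produce the solutions, at every level, when the summands to be split off have genus one. We assume nothing about the slice disk or the solution that is given. Our main theorem is the following.

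\begin{thm}\label{thm:main}
Let $n\ge1$. Let $K_1,\dots,K_k$ be algebraically slice knots of genus one, and let $J$ be any knot with $\Delta_J$ coprime to each $\Delta_{K_j}$. Suppose that $J\#K_1\#\cdots\#K_k$ lies in $\FQ_{n.5}$. Then $J$ lies in $\FQ_{n.5}$, and the knots $K_j$ can be partitioned into singletons and pairs so that the sum of each part lies in $\FQ_{n.5}$.
\end{thm}

The $K_j$ may all have the same Alexander polynomial. Theorem~\ref{thm:split} gives a form of the splitting in which coprimality is replaced by a condition on the Alexander module of the solution. A knot concordant to one with coprime polynomial is algebraically slice \cite{lev}, so the case $k=1$ gives the conjecture modulo $\FQ_\infty$ whenever one of the two knots has genus one.

\begin{cor}\label{cor:conj}
If a genus one knot $K$ is concordant to a knot $J$ with coprime Alexander polynomial, then $K$ and $J$ lie in $\FQ_\infty$.
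\end{cor}

Algebraically slice genus one knots include the iterated doubles with which Cochran, Harvey and Leidy \cite{chl09} showed that $\cF_n/\cF_{n.5}$ has infinite rank. In Section~\ref{sec:ex} we show that, modulo $\FQ_{n.5}$ or $\FQ_\infty$, the nonzero classes of all such knots are independent up to sign and have order two or infinity.

We do not prove the conjecture itself. Our conclusion is rational solvability, not sliceness or integral solvability, and the method uses genus one in an essential way.

As in \cite{kkk}, we cap off the unwanted summands and use a coefficient system that is abelian on them. The difficulty is to find dual classes for the Lagrangian of the caps. This requires exact control of the image of their Alexander modules in a higher order module of the solution, torsion included. We get it from signatures twisted by invariant measures on the character group of that module. For genus one knots these signatures are sums along orbits, as in \cite{gl,cd}. We perturb Haar measure by homoclinic points \cite{ls} and compare Fourier coefficients, in the spirit of the Skitovich--Darmois theorem \cite{fel}.

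\section{Preliminaries}

Let $M_K$ be the zero surgery on $K$, and let $\Lambda=\Q[t^{\pm1}]$. The rational derived series of a group $\pi$ is given by $\pi_r^{(0)}=\pi$ and $\pi_r^{(i+1)}=\ker\{\pi_r^{(i)}\to H_1(\pi_r^{(i)};\Q)\}$. The quotients $\pi/\pi^{(i)}_r$ are poly-torsion-free-abelian (PTFA).

\begin{defn}\label{def:sol}
A \emph{rational $(n.5)$--solution} for $K$ is a compact connected oriented topological $4$--manifold $W$ with boundary $M_K$ such that:
\begin{enumerate}
\item $H_1(M_K)\to H_1(W)/\text{torsion}$ is an isomorphism, and $b_2(W)=2h$ for some $h$;
\item with $\pi=\pi_1(W)$, there are classes
\[
\ell_1,\dots,\ell_h\in H_2(W;\Q[\pi/\pi_r^{(n+1)}]),\qquad d_1,\dots,d_h\in H_2(W;\Q[\pi/\pi_r^{(n)}])
\]
whose equivariant intersections satisfy $\lambda_{n+1}(\ell_i,\ell_j)=0$ and $\lambda_n(\ell_i,d_j)=\delta_{ij}$.
\end{enumerate}
The knots that have such a solution form the subgroup $\FQ_{n.5}$ of $\cC$.
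\end{defn}

This is the notion of \cite[Section 4]{cot03}, with multiplicity one and the rational derived series. We recall the facts we need from \cite[Sections 2 and 4]{cot03}. Their proofs use only PTFA coefficient systems.

If $\Gamma$ is PTFA, then $\Q\Gamma$ is an Ore domain, with quotient field $\cK_\Gamma$. The Betti numbers over $\cK_\Gamma$ of a finite free $\Q\Gamma$--complex are at most those over $\Q$. Let $W$ be a rational $(n.5)$--solution with $n\ge1$, and let $\pi_1(W)\to\Gamma$ be nontrivial on the meridian.
\begin{itemize}
\item[(S1)] $M_K$ is $\cK_\Gamma$--acyclic, and $H_*(W;\cK_\Gamma)$ is concentrated in degree two, where it has dimension $2h$.
\item[(S2)] If $\Gamma_r^{(n+1)}=1$, the intersection form on $H_2(W;\cK_\Gamma)$ is metabolic. If $\Gamma_r^{(n)}=1$, the $\ell_i$ and $d_i$ form a basis whose Gram matrix is invertible over $\Q\Gamma$.
\item[(S3)] The Blanchfield form $B\ell$ vanishes on the kernel of $H_1(M_K;\Lambda)\to H_1(W;\Lambda)$.
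\end{itemize}

We also use the $L^2$--index theorem for an arbitrary trace. Let $Z$ be a closed oriented $4$--manifold with a map to $B\cG$, where $\cG$ is PTFA. Since $2$ is invertible in $\Q\cG$, the symmetric signature of $Z$ is represented by an invertible Hermitian matrix $B_0$ over $\Q\cG$. Over $\cK_\cG$ this matrix is Witt equivalent to the intersection form of $Z$ \cite{ran}.

\begin{thm}\label{thm:index}
For every tracial state $\tau$ on the maximal $C^*$--algebra of $\cG$, the $\tau$--dimensions of the positive and negative spectral projections of $B_0$ differ by the ordinary signature of $Z$.
\end{thm}

For smooth $Z$, the difference of these projections is the index class of the signature operator \cite{hr}, and its trace is the ordinary index because the coefficient bundle is flat \cite{sch}. The topological case follows by bordism, as in \cite[Section 5]{cot03}.

Now let $K$ be an algebraically slice genus one knot with $\Delta_K\ne1$. Then $\Delta_K=(mt-m-1)((m+1)t-m)$ for some $m\ge1$. We call $\beta=(m+1)/m$ the \emph{type} of $K$. The rational Alexander module is
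\[
A=\Q x\oplus\Q y,\qquad tx=\beta x,\quad ty=\beta^{-1}y,
\]
and $B\ell(x,y)\neq0$. The Seifert matrix is nonsingular, so $A$ is the rational homology of the Seifert surface. The two isotropic lines of the Seifert form are $\Q x$ and $\Q y$. Each is spanned by a simple closed curve on the surface, called a \emph{derivative}.

Attach a zero-framed $2$--handle to $M_K\times[0,1]$ along a derivative $\alpha$. Sliding $K$ twice over $\alpha$ shows that the new boundary is $M_\alpha\#(S^1\times S^2)$; compare \cite{chl10}. Cap it with the boundary connected sum of the zero trace of $\alpha$ and $S^1\times D^3$. We call the result $W_\alpha$. It has boundary $M_K$ and Euler characteristic $2$, and $\pi_1(M_K)\to\pi_1(W_\alpha)=\Z$ is the abelianization.

\section{Casson--Gordon signatures of genus one knots}\label{sec:cg}

In this section $K$ is a fixed knot of type $\beta$ and $M=M_K$. Put
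\[
R=\Z[\beta^{\pm1}]=\Z[1/m(m+1)],\qquad \T=\mathbb R/\Z,
\]
and let $|c|$ be the distance from $c\in\T$ to $0$. We express second differences of the Casson--Gordon signatures of $K$ through a step function on $\T^3$.

Let $A^+=A\oplus\Q z$ with $tz=\beta z$. For $\epsilon=0,1,2$ define $\phi_\epsilon\colon A\to A^+$ by $x\mapsto x+\epsilon z$ and $y\mapsto y$. Let $M^\epsilon$ be $M$ with the homomorphism
\[
\pi_1(M)\to A\rtimes\Z\xrightarrow{\phi_\epsilon}A^+\rtimes\Z ,
\]
where the meridian goes to $(0,t)$. We construct a $4$--manifold $V$ over $A^+\rtimes\Z$ with
\[
\partial V=M^0\sqcup-M^1\sqcup-M^1\sqcup M^2 .
\]

Cut $M$ along the capped Seifert surface $T$, a torus, to get a manifold $E$ over $A$. Write $T=S^1\times S^1$, where the first factor is a derivative $\alpha\in\Q y$. All $\phi_\epsilon$ fix $\alpha$, and $\phi_0-2\phi_1+\phi_2=0$. Hence the four copies of $T$ bound $S^1\times(\text{four-holed sphere})$ over $A^+$, with first factor $\alpha$. Let $Y$ be the disjoint union of this manifold and a $3$--torus whose factors map to $sx$, $\alpha$ and $z$, where $s\in\Q$. Let $tY$ be $Y$ with its map composed with $t$.

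The four copies of $E$, together with $Y$ and $-tY$, form a closed $3$--manifold over $A^+$. Its class lies in $\Omega_3(A^+)=\bigwedge^3A^+\cong\Q$, where $t$ acts by $\beta\ne1$. So we can choose $s$ to make the class zero. Let $U$ be a connected null-bordism, and obtain $V$ from $U$ by gluing $Y$ to $tY$.

Rescale $x$ and $z$ by a common factor, and rescale $y$, so that $\pi_1(U)$ maps into $\Z x\oplus\Z y\oplus\Z z$ and $\pi_1(V)$ maps into $(Rx\oplus Ry\oplus Rz)\rtimes\Z$. We keep this normalization. For $(a,b,c)\in\T^3$, let $\Psi(a,b,c)$ be the signature of $U$ twisted by the character with values $a,b,c$ on $x,y,z$. This is a bounded function. Put
\[
G(a,b,c)=\Psi(a,b,c)-\Psi(a,b,0).
\]

Since $H_*(E,T;\Q)=0$, the chain complex of $(E,T)$ over $\Z[\Z x\oplus\Z y]$ is given by a square matrix whose determinant $w$ has nonzero augmentation. Write $\alpha=k_0y$ and $t\alpha=k_1y$. Regarding $w$ as a function on $\T^2$, set
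\[
D(a,b)=w(a,b)\,(e^{2\pi ik_0b}-1)(e^{2\pi ik_1b}-1).
\]
Call $(a,b,c)$ \emph{regular} if $D(a+\epsilon c,b)\neq0$ for $\epsilon=0,1,2$. At a regular point $Y$, $tY$, the tori and the copies of $E$ are all acyclic, and hence so is $\partial U$. The signature defect of $U$ is therefore continuous there \cite{aps}. This gives the first of the following two properties, and the second follows by moving $c$ to $0$.
\begin{itemize}
\item[(P1)] $\Psi$ is locally constant on the open set of regular points.
\item[(P2)] For all but finitely many $b$, the function $D(\cdot,b)$ has a bounded number of zeros, and $G(a,b,c)=0$ unless one of them is within $2|c|$ of $a$.
\end{itemize}

For $s\in\Q$, let $\{s\}\in\T$ be the component of $s\in\Q/\Z$ at the primes dividing $m+1$. This is additive in $s$. If $r\in R$, then $\{r\beta^i\}=0$ for $i\gg0$, and $\{r\beta^i\}=r\beta^i$ in $\T$ for $i\ll0$. For a character $\chi\in\widehat R=\operatorname{Hom}(R,\T)$ write $\chi_i=\chi(\beta^i)$. By (P2), the series
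\begin{equation}\label{eq:F}
F^r(\chi,\psi)=\sum_{i\in\Z}G\bigl(\chi_i,\psi_{-i},\{r\beta^i\}\bigr)
\end{equation}
converges absolutely in $L^1(\widehat R\times\widehat R)$. Its Fourier coefficients are indexed by $R\times R$.

\begin{prop}\label{prop:mixed}
For every integer $e\ne0$ there is $r\in eR$ such that $F^r$ has a nonzero Fourier coefficient at some $(s,s')$ with $s\ne0$ and $s'\neq0$.
\end{prop}

\begin{proof}
First we work with periodic characters. The integral Alexander module has finite index in $Rx\oplus Ry$. Choose a prime $p$ that divides neither this index, nor the augmentation of $w$, nor $2ek_0k_1m(m+1)(2m+1)$. Let $N$ be the order of $\beta$ modulo $p$, and let $q$ be the largest power of $p$ dividing $\beta^N-1$ in $R$. The $p$--primary part of $H_1(\Sigma_N)$, where $\Sigma_N$ is the $N$--fold branched cover, is $(R/q)x\oplus(R/q)y$.

Two characters $\chi,\psi$ of $R/q$ give a character of the $N$--fold cyclic cover of $M$ that is trivial on the lifted meridian. Let $\rho(\chi,\psi)$ be its signature defect. Modulo $\Z$, this is the signature defect of $\Sigma_N$, as the two manifolds are cobordant through a $2$--handle on that meridian. By the surgery formula \cite[Lemma 3.1]{cg78}, the signature defect of a character is congruent modulo $\Z$ to $\pm2$ times its self-linking. The linking form on characters is nonsingular and $t$--invariant, and $\beta^2-1$ is a unit modulo $p$. So the two eigenspaces are isotropic and dually paired, and
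\[
\rho(\chi,\psi)\equiv\pm4\lk(\chi,\psi)\pmod\Z .
\]

Fix $\psi^*\ne0$. Then $u(\chi)=\rho(\chi,\psi^*)-\rho(\chi,-\psi^*)$ is not constant. It follows that, for some character $\zeta^*$ of $R/q$, the second difference $u(\chi)-2u(\chi+\zeta^*)+u(\chi+2\zeta^*)$ is not constant in $\chi$. Indeed, a constant second difference has mean zero, so it vanishes, and summation by parts shows that the first difference vanishes too.

Let $\chi,\psi,\zeta$ be characters of $R/q$ with $\psi\ne0$. All the points $(\chi_i,\psi_{-i},\zeta_i)$ are regular, since at $p$--power roots of unity $w$ is congruent to its augmentation modulo a prime above $p$. The $N$--fold cover of $V$ consists of $N$ copies of $U$ glued along acyclic manifolds, so its twisted signature is $\sum_{i=0}^{N-1}\Psi(\chi_i,\psi_{-i},\zeta_i)$. Subtracting the case $\zeta=0$ gives, with the appropriate sign convention for $\rho$,
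\[
\sum_{i=0}^{N-1}G(\chi_i,\psi_{-i},\zeta_i)=\rho(\chi,\psi)-2\rho(\chi+\zeta,\psi)+\rho(\chi+2\zeta,\psi).
\]
Write $\square f=f(\chi,\psi)-f(\chi',\psi)-f(\chi,\psi')+f(\chi',\psi')$. We have found characters $\chi,\chi',\psi,\psi'$ of $R/q$, with $\psi,\psi'\neq0$, at which
\begin{equation}\label{eq:box}
\square\sum_{i=0}^{N-1}G(\chi_i,\psi_{-i},\zeta^*_i)=v\ne0 .
\end{equation}

Next we pass to $F^r$. Choose $j\in e\Z$ such that $-\zeta^*(s)$ is the $p$--primary component of $js/q$ for all $s\in R$. For $L\ge1$ let $r=j(\beta^{-NL}-1)/q\in eR$. Comparing primary components gives
\[
\{r\beta^i\}=\begin{cases}0&i\ge NL,\\ \zeta_i^*+j\beta^{i-NL}/q&0\le i<NL,\\ r\beta^i&i<0,\end{cases}
\]
and $|r|\le|j|/q$.

Suppose that $F^r$ has no Fourier coefficient of the stated kind. Then it is a function of $\chi$ plus a function of $\psi$, so $\square F^r=0$ almost everywhere on $\widehat R^4$. Fix a small $\varepsilon>0$, independent of $L$. Condition Haar measure on the event that $\chi_i,\chi_i',\psi_{-i},\psi'_{-i}$ are within $\varepsilon$ of the periodic values in \eqref{eq:box} for $0\le i<NL$. This event is open and nonempty. We estimate the conditional mean of $\square F^r$, with errors bounded independently of $L$.

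The terms of \eqref{eq:F} with $i\ge NL$ vanish. By (P1), the terms with $0\le i<NL$ contribute $vL+O(1)$. Let $i<0$. Given $\psi$ and all $\chi_{i'}$ with $i'\ge0$, the coordinate $\chi_i$ is uniformly distributed on a coset of the subgroup of $\T$ of order $(m+1)^{|i|}$. The same holds for $\chi'$. By (P2), the $i$th term is nonzero with conditional probability $O(\beta^i+(m+1)^i)$, so these terms contribute $O(1)$ in total. The conditional mean is thus $vL+O(1)$, which is nonzero for large $L$. This is a contradiction.
\end{proof}

\section{Matching theorem}\label{sec:match}

Let $K_1,\dots,K_k$ be algebraically slice genus one knots of the same type $\beta$, and let $J$ be any knot. Let $W$ be a rational $(n.5)$--solution for $J\#K_1\#\cdots\#K_k$, where $n\ge1$. We write $M_l$, $A_l$, $x_l$, $y_l$, $V_l$, $\Psi_l$, and so on for the objects attached to $K_l$ above, and $A_J$ for the rational Alexander module of $J$.

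Let $X=W\cup C$, where $C$ is the standard cobordism to $M_J\sqcup M_1\sqcup\cdots\sqcup M_k$ \cite[Section 4]{cot04}. The cobordism $C$ identifies all the meridians with one loop $\mu$. It has Euler characteristic zero, and it is acyclic over the quotient field of any PTFA coefficient system that is nontrivial on $\mu$. The group $\pi=\pi_1(X)$ is the quotient of $\pi_1(W)$ by the longitudes of the summands. In particular $H_1(X;\Lambda)=H_1(W;\Lambda)$.

Let $\bar\pi$ be the quotient of $\pi$ by the normal closure of the commutator subgroups of the groups $\pi_1(M_l)$. Fix $1\le n'\le n$ and put
\[
\Gamma=\bar\pi/\bar\pi_r^{(n')}=\Gamma_0\rtimes\langle t\rangle,\qquad H=H_1(X,\mu;\Q\Gamma),
\]
where $t$ is the image of $\mu$ and $\Gamma_0=\Gamma_r^{(1)}$. The left module $H$ contains $H_1(X;\Q\Gamma)$. Lifting loops defines a crossed homomorphism $d\colon\pi\to H$ with $d\mu=0$. There are $t$--equivariant maps $A_l\to H$, and we use the same letters $x_l,y_l$ for the images. Let
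\[
\kappa\colon H\to Q=H_1(X;\Lambda)/\operatorname{im}A_J
\]
be the map induced by $\Gamma\to\Z$. Note that $\kappa d$ vanishes on $\pi_1(M_J)$.

\begin{thm}\label{thm:match}
Suppose that $x_l$ and $y_l$ are nonzero in $H$ for every $l$, and that $\kappa(A_1)\ne0$. Then there are $l\neq1$ and $g\in\Gamma_0$ such that $\Q x_1=\Q gx_l$ and $\Q y_1=\Q gy_l$ in $H$.
\end{thm}

We assume the hypotheses for the rest of this section. Let $\K$ be the quotient field of $\Q\Gamma_0$, let $\cR=\K[t^{\pm1}]$ be the corresponding localization of $\Q\Gamma$, and put $H_\K=\K\otimes_{\Q\Gamma_0}H$.

\begin{lem}\label{lem:generic}
In $H_\K$, the subspaces $\sum_l\K x_l$ and $\sum_l\K y_l$ meet trivially, and at least one of $x_1,y_1$ is nonzero.
\end{lem}

\begin{proof}
Both subspaces are semisimple $\cR$--modules. If they met, their simple summands would be isomorphic, and there would be $c\in\K^\times$ with $tct^{-1}=\beta^{-2}c$. Let $p$ be a prime dividing $m+1$. Since $\Gamma_0$ is left orderable, $\mathbb F_p\Gamma_0$ is a domain. So the least $p$--adic valuation of the coefficients extends to a homomorphism $\K^\times\to\Z$. It is invariant under conjugation by $t$ and nonzero on $\beta$. Hence no such $c$ exists.

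Suppose that $x_1=y_1=0$ in $H_\K$. Then $H_1(M_1;\cR)\to H_1(X;\cR)$ is zero. Cap $M_1$ with a manifold $W_\alpha$. The module $H_2(W_\alpha;\Lambda)$ is free, and its intersection matrix $\lambda$ presents $A_1$. The dual basis of $H_2(W_\alpha,M_1;\cR)$ lifts to classes in $H_2(X\cup W_\alpha;\cR)$. By (S2) we can make the lifts orthogonal to all $\ell_i$ and $d_i$. Over $\cK_\Gamma$ they then lie in $H_2(W_\alpha;\cK_\Gamma)$, so their intersection matrix is inverse to $\lambda$. Thus $\lambda$ is invertible over $\cR$, which contradicts $\cR\otimes_\Lambda A_1\ne0$.
\end{proof}

Replacing $t$ by $t^{-1}$ exchanges the roles of $x_l$ and $y_l$. So we may assume that $x_1\neq0$ in $H_\K$.

Let $S\subset H$ be the $\Z\Gamma$--submodule generated by all $x_l$ and $y_l$. It is the sum of the groups $Rgx_l+Rgy_l$ over $l$ and $g\in\Gamma_0$. Let $S_\Q$ be its rational span, and let
\[
\theta\colon S_\Q\to\bar S=S_\Q\big/\textstyle\sum_l\Q\Gamma y_l
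\]
be the projection. The group $\Gamma$ acts on characters by $\omega^\gamma(s)=\omega(\gamma s)$. Let $\Omega$ be the compact group of triples $(\omega,\zeta,\xi)$ of characters of $S$ such that $\zeta$ factors through $\theta$ and $\xi$ factors through $\kappa$. Write
\[
\Psi_l(\omega,\zeta)=\Psi_l\bigl(\omega(x_l),\omega(y_l),\zeta(x_l)\bigr),
\]
and similarly for $G_l$. Call a triple \emph{regular} if $\Psi_l(\omega,\zeta)$ and $\Psi_l(\omega+\xi,\zeta)$ are evaluated at regular points for all $l$.

\begin{lem}\label{lem:measure}
There is a constant $C_0$ such that every $\Gamma$--invariant probability measure $\nu$ on $\Omega$ satisfies
\[
\Bigl|\int\sum_l\bigl(\Psi_l(\omega,\zeta)-\Psi_l(\omega+\xi,\zeta)\bigr)\,d\nu\Bigr|\le C_0\,\nu(\text{\rm irregular triples}).
\]
\end{lem}

\begin{proof}
We first build a closed $4$--manifold. Take the direct sum of $S_\Q\oplus\bar S$ and three copies of $H$, indexed by $\epsilon=0,1,2$. Identify $s\in S_\Q$ in the $\epsilon$th copy with $(s,\epsilon\theta s)$. The resulting module $\cH_0$ contains $S_\Q\oplus\bar S$ and receives maps $\iota_\epsilon\colon H\to\cH_0$. Put $\cH=\cH_0\oplus Q$ and $\cG=\cH\rtimes\Gamma$. This group is PTFA, and $\cG_r^{(n+1)}=1$.

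For $\epsilon'=0,1$, let $X_{\epsilon,\epsilon'}$ be $X$, oriented by $(-1)^{\epsilon+\epsilon'}$, with the homomorphism
\[
\pi\to\cG,\qquad g\mapsto(\iota_\epsilon dg+\epsilon'\kappa dg,\ \bar g),
\]
where $\bar g$ is the image of $g$ in $\Gamma$. Take two copies when $\epsilon=1$, so eight manifolds in all. Glue $X_{\epsilon,0}$ to $X_{\epsilon,1}$ along $M_J$, where their homomorphisms agree. For each $l$ and $\epsilon'$, cap the four remaining copies of $M_l$ with $\pm V_l$, using the map $A_l^+\to\cH$ given by
\[
x\mapsto x_l+\epsilon'\kappa x_l,\qquad y\mapsto y_l+\epsilon'\kappa y_l,\qquad z\mapsto\theta x_l .
\]
We obtain a closed manifold $Z$ over $\cG$. Its ordinary signature is zero, since the pieces come in oppositely oriented pairs.

The elements $x_l$ and $y_l$ are linearly independent, being eigenvectors with different eigenvalues. So $Y_l$ and $\partial U_l$ are $\cK_\cG$--acyclic, as are $M_J$ and $M_l$. The form of $Z$ over $\cK_\cG$ is therefore the orthogonal sum of the forms of the copies of $W$ and $U_l$. Those of $W$ are metabolic by (S2). The negative of the sum of the others is represented by a Hermitian matrix $B_1$ over the commutative domain $\Q\cH$. The signature of $B_1$ at a generic character of $\cH$ is the integrand in the lemma, which we call $I$. Here ``generic'' means outside the zeros of some nonzero element of $\Q\cH$, which is a dense open condition.

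Let $B_0$ be as in Theorem~\ref{thm:index}, and let $b_0,b_1$ be the sizes of $B_0,B_1$. Then $B=B_0\oplus B_1$ is metabolic over $\cK_\cG$. Put $b=(b_0+b_1)/2$. Clearing denominators, we get an injective $2b\times b$ matrix $\Theta$ over $\Q\cG$ with $\Theta^*B\Theta=0$.

Next we count eigenvalues on F\o lner sets, as in \cite{dm}. The group $\Omega$ is dual to the submodule $S\oplus\theta S\oplus\kappa S$ of $\cH$. Lift $\nu$ to an invariant measure on $\widehat\cH$, using Haar measure on the fibers. Each $\varphi\in\widehat\cH$ induces a unitary representation of $\cG$ on $\ell^2\Gamma$. Integrating the matrix coefficient at the identity against $\nu$ gives a tracial state $\tau$.

For a finite set $\Phi\subset\Gamma$, let $B_\Phi(\varphi)$ be the compression of $B$ to vectors supported on $\Phi$. Let $\Phi^\circ$ be the set of $\gamma\in\Phi$ such that $\Theta$ carries vectors supported at $\gamma$ into $\Phi$. For generic $\varphi$, the matrix $\Theta$ is injective on vectors supported on $\Phi^\circ$, because a maximal minor over $\Q\cH$ is nonzero. Its image is isotropic for $B_\Phi(\varphi)$. The compression of $B_1$ is block diagonal. Writing $n_+$ for the number of positive eigenvalues, we get
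\[
n_+\bigl((B_0)_\Phi(\varphi)\bigr)+\sum_{\gamma\in\Phi}\tfrac12\bigl(b_1+I(\varphi^{\gamma^{-1}})\bigr)\le2b|\Phi|-b|\Phi^\circ|
\]
for generic $\varphi$. Now $n_+$ is lower semicontinuous, and $I$ is bounded and is locally constant at regular triples. So the inequality holds for every $\varphi$, up to a bounded error for each $\gamma$ at which $\varphi^{\gamma^{-1}}$ is irregular.

Integrate, divide by $|\Phi|$, and let $\Phi$ run through a F\o lner sequence of the solvable group $\Gamma$. Then $|\Phi^\circ|/|\Phi|\to1$. The averaged spectral measures of $(B_0)_\Phi$ converge weakly to the $\tau$--spectral measure of $B_0$, since their moments converge. By Theorem~\ref{thm:index}, the limit gives mass $b_0/2$ to $(0,\infty)$. Hence $\int I\,d\nu\le C_0\,\nu(\text{irregular triples})$. Counting negative eigenvalues gives the opposite bound.
\end{proof}

We apply this to small perturbations of Haar measure. By Lemma~\ref{lem:generic}, there is a $\K$--linear functional $\vartheta$ on $H_\K$ that kills all $y_l$ and has $\vartheta(x_1)=1$. Choose a common right denominator $c\in\Z\Gamma_0$ with $\vartheta(x_l)c\in\Z\Gamma_0$ for all $l$. After multiplying on the right by a group element, we may assume that the identity occurs in $c$. For $s\in S_\Q$, let $e(s)$ be the coefficient of the identity in $\vartheta(s)c$. Then, for $g\in\Gamma_0$,
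\begin{itemize}
\item $e(gy_l)=0$;
\item $e(gx_l)$ is an integer, and it is zero for all but finitely many $(l,g)$;
\item $e(x_1)\ne0$.
\end{itemize}
Fix $r\in R$. Define functions on $\widehat S$ by
\[
F_{l,g}(\omega)=F_l^{\,re(gx_l)}(\chi,\psi),\quad\text{where }\chi(s)=\omega(sgx_l),\ \psi(s)=\omega(sgy_l).
\]
Only finitely many are nonzero. Let $F$ be their sum.

\begin{lem}\label{lem:fourier}
The Fourier coefficient of $F$ at $s\in S$ is zero unless $\kappa(s)=0$.
\end{lem}

\begin{proof}
Let $\eta(s)=\{re(s)\}$. This character of $S$ factors through $\theta$, and
\[
\eta(gt^ix_l)=\{re(gx_l)\beta^i\}.
\]
Thus $F(\omega)=\sum_l\sum_{\gamma\in\Gamma}G_l(\omega^\gamma,\eta^\gamma)$, and $\sum_\gamma|\eta(\gamma s)|<\infty$ for each $s\in S$.

Let $f\colon\widehat S\to[0,1]$ be measurable and let $\delta>0$ be small. Choose $\omega$ and $\xi$ independently, each by Haar measure on its group. Given these, choose independent $c_\gamma\in\{0,1\}$ for $\gamma\in\Gamma$, with $c_\gamma=1$ having probability $\delta f(\omega^{\gamma^{-1}})$. Put $\zeta=\sum_\gamma c_\gamma\eta^\gamma$. The law $\nu$ of $(\omega,\zeta,\xi)$ is $\Gamma$--invariant.

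Fix $l$. The numbers $\eta(\gamma x_l)$ decay exponentially, so there is a set $\mathcal N\subset\Gamma$ of size $O(|\log\delta|)$ with $\sum_{\gamma\notin\mathcal N}|\eta(\gamma x_l)|\le\delta^2$. Consider two exceptional events:
\begin{enumerate}
\item $c_\gamma=1$ for two elements of $\mathcal N$;
\item $D_l(\cdot,\omega(y_l))$ has a zero within $2\delta^2$ of $\omega(x_l)+\epsilon\eta(\gamma x_l)$, for some $\gamma\in\mathcal N$ and $\epsilon\in\{0,1,2\}$.
\end{enumerate}
The pair $(\omega(x_l),\omega(y_l))$ is uniform on $\T^2$, so by (P2) both events have probability $O(\delta^2\log^2\delta)$. Outside them, $G_l(\omega,\zeta)$ is evaluated at a regular point, and by (P1) it equals $\sum_{\gamma\in\mathcal N}c_\gamma G_l(\omega,\eta^\gamma)$. Take expectations, sum over $l$, and use the invariance of Haar measure to get
\[
\sum_l\E\,G_l(\omega,\zeta)=\delta\,\E\bigl[f(\omega)F(\omega)\bigr]+o(\delta).
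\]
Since $\omega+\xi$ is also Haar distributed, the same argument gives
\[
\sum_l\E\,G_l(\omega+\xi,\zeta)=\delta\,\E\bigl[f(\omega)F(\omega+\xi)\bigr]+o(\delta),
\]
and the irregular triples have measure $o(\delta)$. Also $\E\,\Psi_l(\omega,0)=\E\,\Psi_l(\omega+\xi,0)$. Lemma~\ref{lem:measure} now yields $\E[f(\omega)(F(\omega)-F(\omega+\xi))]=0$. As $f$ was arbitrary, $F$ equals its average over $\xi$ almost everywhere. This average has no Fourier coefficients outside $\ker\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:match}]
By Proposition~\ref{prop:mixed}, we can choose $r$ so that $F_{1,1}$ has a nonzero Fourier coefficient at some $ax_1+by_1$ with $a,b\ne0$. The eigenvectors $\kappa x_1$ and $\kappa y_1$ have different eigenvalues and are not both zero, so $\kappa(ax_1+by_1)\ne0$. By Lemma~\ref{lem:fourier}, some other $F_{l,g}$ also has a nonzero coefficient there. The coefficients of $F_{l,g}$ are supported in $Rgx_l+Rgy_l$. Hence
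\begin{equation}\label{eq:rel}
ax_1+by_1=a'gx_l+b'gy_l
\end{equation}
in $H$, for some $a',b'\in R$ and $(l,g)\neq(1,1)$.

By Lemma~\ref{lem:generic}, $ax_1=a'gx_l$ in $H_\K$, so $a'$ and $x_l$ are nonzero there. If $l=1$, then $a=a'g$ in $\K$, which forces $g=1$. So $l\ne1$. Applying $t$ to the equation gives $(g-tgt^{-1})x_l=0$ in $H_\K$, so $g$ commutes with $t$.

Now return to $H$. By \eqref{eq:rel}, $ax_1-a'gx_l=b'gy_l-by_1$. Since $g$ commutes with $t$, the element $t$ multiplies the left side by $\beta$ and the right side by $\beta^{-1}$. So both sides are zero, and the theorem follows.
\end{proof}

\section{Polynomial splitting theorem}

We keep the notation of Section~\ref{sec:match}. The next theorem removes one or two summands without any assumption on $\Delta_J$.

\begin{thm}\label{thm:split}
Let $W$ be a rational $(n.5)$--solution for $J\#K_1\#\cdots\#K_k$, where $n\ge1$, $k\in\{1,2\}$, and the $K_l$ are algebraically slice genus one knots of the same type. Suppose that the image of $A_1$ in $H_1(W;\Lambda)$ is not contained in the image of $A_J$. If $k=2$, suppose also that $A_1$ and $A_2$ each inject into $H_1(W;\Lambda)$. Then $J\in\FQ_{n.5}$.
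\end{thm}

\begin{proof}
Take $\Gamma=\bar\pi/\bar\pi_r^{(n)}$. First we choose a derivative $\alpha_l$ of each $K_l$ so that the $\alpha_l$ generate $S_\Q$ over $\Q\Gamma$. If $k=1$, the conclusion of Theorem~\ref{thm:match} is impossible, so one of $x_1,y_1$ is zero in $H$. Let $\alpha_1$ represent a multiple of the other. If $k=2$, the theorem applies and shows that $x_1$ and $y_2$ generate $S_\Q$. Let $\alpha_1,\alpha_2$ represent multiples of these.

Let $W'$ be $X$ with each $M_l$ capped by $W_{\alpha_l}$. Then $\partial W'=M_J$, $\pi_1(W')=\bar\pi$, and $H_1(M_J)\to H_1(W')/\text{torsion}$ is an isomorphism. So $b_1(W')=1$ and $b_3(W')=0$, and the Euler characteristic gives $b_2(W')=2h+2k$.

The classes $\ell_i$ and $d_i$ of $W$ map to classes in $W'$ with the same intersections. The zero trace of $\alpha_l$ is simply connected, so its second homology is generated by a sphere $\ell'_l$ whose equivariant self-intersection is zero. These spheres are disjoint from one another and from $W$. Thus $\lambda_{n+1}$ vanishes on the span of the $\ell_i$ and $\ell_l'$.

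It remains to find duals for the $\ell'_l$. The cocore of the $2$--handle in the zero trace of $\alpha_l$ meets $\ell'_l$ once. Its boundary lies in $X^+$, the union of $X$ and the $2$--handles attached along the derivatives. It is homotopic there to a loop in the commutator subgroup of $\pi_1(M_l)$. So its class in $H_1(X^+;\Q\Gamma)$ comes from $S_\Q$. This class is zero, because the derivatives generate $S_\Q$ and bound in $X^+$.

The cocore can therefore be closed up by a chain in $X^+$. This gives $d'_l\in H_2(W';\Q\Gamma)$ with $\lambda_n(\ell'_j,d'_l)=\delta_{jl}$. Subtracting a combination of the $d_i$ makes $d'_l$ orthogonal to all $\ell_i$. Hence $W'$ is a rational $(n.5)$--solution for $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $k$. Knots with Alexander polynomial one are slice \cite{fq}, so we make them singletons and discard them. Let $W$ be a solution for the sum of the rest, and let $P$ be the kernel of the map from its Alexander module to $H_1(W;\Lambda)$. By (S3), $B\ell$ vanishes on $P$. It suffices to find one or two of the $K_j$ to which Theorem~\ref{thm:split} applies, with the sum of all the other summands in the role of $J$. That sum then lies in $\FQ_{n.5}$, hence so does the sum of the removed knots, and the induction continues.

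Suppose that $y_j\in P$ for some $j$. If $x_j-v\in P$ with $v$ in the Alexander module of the other summands, then $0=B\ell(x_j-v,y_j)=B\ell(x_j,y_j)$, which is false. So Theorem~\ref{thm:split} applies to $K_j$ alone. The case $x_j\in P$ is symmetric.

Otherwise every $A_j$ injects into $H_1(W;\Lambda)$. Apply Theorem~\ref{thm:match} with $\Gamma=\Z$ to the $K_j$ of the same type as $K_1$, absorbing the other summands into $J$. The absorbed knot has Alexander polynomial coprime to $\Delta_{K_1}$, so $\kappa(A_1)\ne0$. We obtain $l\ne1$ and $a\in\Q$ with $y_1-ay_l\in P$. If $x_1-v\in P$ with $v$ in the Alexander module of the summands other than $K_1$ and $K_l$, then
\[
0=B\ell(x_1-v,\,y_1-ay_l)=B\ell(x_1,y_1),
\]
which is again false. So Theorem~\ref{thm:split} applies to the pair $K_1,K_l$.
\end{proof}

\section{Examples}\label{sec:ex}

Let $\cF$ be $\FQ_{n.5}$ with $n\ge1$, or $\FQ_\infty$. Theorem~\ref{thm:main} holds for $\FQ_\infty$ as well, since one of the finitely many partitions works for infinitely many $n$. Let $\mathcal S\subset\cC/\cF$ be the set of nonzero classes of algebraically slice genus one knots. It is closed under negation.

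\begin{prop}\label{prop:basis}
The subgroup of $\cC/\cF$ generated by $\mathcal S$ is the direct sum of the cyclic groups $\langle s\rangle$, one for each set $\{s,-s\}\subset\mathcal S$. Each of these has order two or infinity. Moreover, if a linear combination of algebraically slice genus one knots $K_j$ is concordant to a knot with Alexander polynomial coprime to all $\Delta_{K_j}$, then it is zero in $\cC/\cF$.
\end{prop}

\begin{proof}
Suppose that $\sum a_is_i=0$, where $s_i\in\mathcal S$ and $s_i\ne\pm s_j$ for $i\neq j$. Write the left side as a sum of $\sum|a_i|$ knots and apply Theorem~\ref{thm:main} with $J$ the unknot. There are no singletons, and each pair consists of two copies of the same class. So for each $i$, either $a_i=0$, or $a_i$ is even and $2s_i=0$. The last statement is the first conclusion of Theorem~\ref{thm:main}.
\end{proof}

Linear independence in $\cC$ can therefore be checked two knots at a time. If $K_1,K_2,\dots$ are algebraically slice genus one knots, and none of the knots $K_i\#K_j$ and, for $i\neq j$, $K_i\#-K_j$ lies in $\cF$, then the $K_i$ are linearly independent in $\cC$. Different obstructions may be used for different pairs. The companions of the knots need not have large or independent signatures, and their Alexander polynomials may coincide.

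Our last example concerns satellite operators. Let $P$ be an algebraically slice pattern that bounds a genus one surface in the solid torus, such as the $m(m+1)$--twisted double or a doubling operator built on the knot $9_{46}$. Every satellite $P(J)$ is algebraically slice and has genus at most one.

\begin{prop}
If $J\mapsto P(J)$ induces a homomorphism $\cC\to\cC/\cF$, then its image has at most two elements.
\end{prop}

\begin{proof}
The nonzero elements of the image lie in $\mathcal S$. If $a$, $b$ and $a+b$ were all nonzero, the relation $a+b-(a+b)=0$ would have three nonzero terms, contrary to Theorem~\ref{thm:main}. So $a+b=0$ for all nonzero $a$ and $b$ in the image.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aps} M. F. Atiyah, V. K. Patodi and I. M. Singer, \emph{Spectral asymmetry and Riemannian geometry II}, Math. Proc. Cambridge Philos. Soc. \textbf{78} (1975).

\bibitem{cg78} A. Casson and C. Gordon, \emph{On slice knots in dimension three}, Proc. Sympos. Pure Math. \textbf{32}, part 2, Amer. Math. Soc., 1978.

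\bibitem{cg86} A. Casson and C. Gordon, \emph{Cobordism of classical knots}, in: \`A la recherche de la topologie perdue, Birkh\"auser, 1986.

\bibitem{cha} J. C. Cha, \emph{Primary decomposition in the smooth concordance group of topologically slice knots}, arXiv:1910.14629.

\bibitem{cd} T. Cochran and C. Davis, \emph{Counterexamples to Kauffman's conjectures on slice knots}, Adv. Math. \textbf{274} (2015).

\bibitem{chl09} T. Cochran, S. Harvey and C. Leidy, \emph{Knot concordance and higher-order Blanchfield duality}, Geom. Topol. \textbf{13} (2009).

\bibitem{chl10} T. Cochran, S. Harvey and C. Leidy, \emph{Derivatives of knots and second-order signatures}, Algebr. Geom. Topol. \textbf{10} (2010).

\bibitem{chl11} T. Cochran, S. Harvey and C. Leidy, \emph{Primary decomposition and the fractal nature of knot concordance}, Math. Ann. \textbf{351} (2011).

\bibitem{cot03} T. Cochran, K. Orr and P. Teichner, \emph{Knot concordance, Whitney towers and $L^2$-signatures}, Ann. of Math. \textbf{157} (2003).

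\bibitem{cot04} T. Cochran, K. Orr and P. Teichner, \emph{Structure in the classical knot concordance group}, Comment. Math. Helv. \textbf{79} (2004).

\bibitem{dm} J. Dodziuk and V. Mathai, \emph{Approximating $L^2$ invariants of amenable covering spaces: a combinatorial approach}, J. Funct. Anal. \textbf{154} (1998).

\bibitem{fel} G. Feldman, \emph{Functional equations and characterization problems on locally compact abelian groups}, European Math. Soc., 2008.

\bibitem{fq} M. Freedman and F. Quinn, \emph{Topology of 4-manifolds}, Princeton Univ. Press, 1990.

\bibitem{gl} P. Gilmer and C. Livingston, \emph{On surgery curves for genus-one slice knots}, Pacific J. Math. \textbf{265} (2013).

\bibitem{hr} N. Higson and J. Roe, \emph{Mapping surgery to analysis I, II}, $K$-Theory \textbf{33} (2005).

\bibitem{kkk} M. H. Kim, S.-G. Kim and T. Kim, \emph{Primary decomposition of knot concordance and von Neumann rho-invariants}, arXiv:1911.08084.

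\bibitem{kim} S.-G. Kim, \emph{Polynomial splittings of Casson--Gordon invariants}, Math. Proc. Cambridge Philos. Soc. \textbf{138} (2005).

\bibitem{kk08} S.-G. Kim and T. Kim, \emph{Polynomial splittings of metabelian von Neumann rho-invariants of knots}, arXiv:0710.1929.

\bibitem{kk14} S.-G. Kim and T. Kim, \emph{Splittings of von Neumann rho-invariants of knots}, arXiv:1304.3011.

\bibitem{lev} J. Levine, \emph{Invariants of knot cobordism}, Invent. Math. \textbf{8} (1969).

\bibitem{ls} D. Lind and K. Schmidt, \emph{Homoclinic points of algebraic $\Z^d$-actions}, J. Amer. Math. Soc. \textbf{12} (1999).

\bibitem{ran} A. Ranicki, \emph{The algebraic theory of surgery I, II}, Proc. London Math. Soc. \textbf{40} (1980).

\bibitem{sch} T. Schick, \emph{$L^2$-index theorems, $KK$-theory, and connections}, New York J. Math. \textbf{11} (2005).

\end{thebibliography}

\end{document}
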